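\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Sharp Limits on $\theta_{13}$ and CP Violation from Broken $\mu-\tau$ Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The measured mixing angle $\theta_{13}$ requires the $\mu-\tau$ symmetry of the neutrino mass matrix to be broken. We determine how much mixing and CP violation a breaking of size $b$ can produce, for arbitrary complex entries, either hierarchy, and without expanding in $b$. The minimum of $b^2$ over the Majorana phases is the variance of the neutrino masses in the state $(\nu_\tau-\nu_\mu)/\sqrt2$. From this identity we obtain a necessary and sufficient condition on the oscillation parameters, a bound on $\theta_{13}$, and the inequality $|J_{\rm CP}|\le Cb$ with the best constant $C$ in closed form. We also find the best constant when only the diagonal entries break the symmetry. If the symmetric limit is the usual one with $\theta_{13}=0$, the least breaking fixes the Majorana phases and gives the Dirac phase through $\cos\delta=-\cot2\theta_{23}/\kappa$, where $\kappa$ depends on $\theta_{13}$, $\theta_{12}$ and the masses. Present data give $\kappa=0.058$ for normal hierarchy with $m_1=0$.
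\end{abstract}

\section{Introduction}
The pattern of lepton mixing still has no accepted explanation. One of the simplest proposals is that the Majorana neutrino mass matrix is invariant under the exchange of $\nu_\mu$ and $\nu_\tau$ \cite{Lam,XZ}. To describe this proposal we use the standard mixing matrix $V$, with $c_{ij}=\cos\theta_{ij}$ and $s_{ij}=\sin\theta_{ij}$, and the real orthonormal vectors
\begin{equation}
\begin{aligned}
u&=(c_{12}c_{13},\,s_{12}c_{13},\,s_{13}),\\
a&=(-s_{12},\,c_{12},\,0),\\
n&=(-c_{12}s_{13},\,-s_{12}s_{13},\,c_{13}).
\end{aligned}
\end{equation}
The rows of $V\,{\rm diag}(1,1,e^{i\delta})$, with arbitrary phases attached to $\mu$ and $\tau$, are
\begin{equation}
r_e=u,\quad r_\mu=e^{i\phi_\mu}(c_{23}a+s_{23}e^{i\delta}n),\quad
r_\tau=e^{i\phi_\tau}(-s_{23}a+c_{23}e^{i\delta}n).\label{rows}
\end{equation}
When the charged lepton mass matrix is diagonal, the most general neutrino mass matrix is
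\begin{equation}
(M_\nu)_{\alpha\beta}=\sum_i r_{\alpha i}\,r_{\beta i}\,z_i,\qquad |z_i|=m_i .\label{Mgen}
\end{equation}
The relative phases of the $z_i$ are the Majorana phases. We take the three masses to be distinct, with $m_2>m_1$, and the lightest may vanish. The Jarlskog invariant \cite{Jarlskog} reads
\begin{equation}
J_{\rm CP}=\tfrac12\,u_1u_2u_3\sin2\theta_{23}\sin\delta,\qquad |J_{\rm CP}|\le\frac1{6\sqrt3}.\label{J}
\end{equation}

Exact $\mu-\tau$ symmetry means $M_{e\mu}=M_{e\tau}$ and $M_{\mu\mu}=M_{\tau\tau}$. The combination $\nu_-=(\nu_\tau-\nu_\mu)/\sqrt2$ is then a mass eigenstate, and $J_{\rm CP}=0$. If this eigenstate is $\nu_3$, one has $\theta_{13}=0$, which the reactor experiments exclude \cite{Daya,RENO}. Damanik \cite{Damanik} broke the symmetry by adding ${\rm diag}(0,-ix,ix)$ to a real mass matrix. He maximized $J_{\rm CP}$ over $x$ for $m_1=0$, and reported $J_{\rm CP}\approx0.004$ at $x=0.0167$ eV and $\delta\approx11.2^\circ$.

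In this paper we treat the same two questions, the maximum of $J_{\rm CP}$ and the value of $\delta$, for the most general breaking and to all orders. In section 2 we find the least breaking compatible with given oscillation parameters, Eq.~(\ref{bstar}). In section 3 we derive the bound (\ref{t13}) on $\theta_{13}$, the optimal bounds (\ref{JC}) and (\ref{Jdiag}) on $J_{\rm CP}$, and the sum rule (\ref{sum}) for $\delta$, and then insert the experimental data. Section 4 contains the conclusions.

\section{Broken $\mu-\tau$ symmetry and mass variance}
Mohapatra \cite{Mohapatra} proposed $\theta_{13}$ as a probe of the breaking. Grimus et al.\ \cite{Grimus} calculated $U_{e3}$ and $\cos2\theta_{23}$ to first order in two complex breaking parameters, and correlations with CP violation were studied in \cite{MR,FM}. Fuki and Yasue \cite{Fuki} pointed out that the symmetric limit can have $\sin\theta_{12}=0$ instead of $\theta_{13}=0$. Gupta, Joshipura and Patel \cite{GJP} and Rivera-Agudelo and P\'erez-Lorenzana \cite{RP} examined numerically which spectra and phases keep the relative breaking of each entry small. A recent model of the breaking is given in \cite{Chamoun}. The work closest to ours is that of Liao, Marfatia and Whisnant \cite{LMW}. They searched numerically for the smallest root-mean-square perturbation of a $\mu-\tau$ symmetric matrix that fits the data, with all phases set to $0$ or $180^\circ$. We minimize this quantity analytically, over all symmetric matrices and all phases. To our knowledge, neither the exact minimum nor the optimal bounds of section 3 have been given before.

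Every complex symmetric matrix can be written as \cite{Grimus}
\begin{equation}
M_\nu=\begin{pmatrix}P&Q-\eta&Q+\eta\\ Q-\eta&R-\epsilon&S\\ Q+\eta&S&R+\epsilon\end{pmatrix},\label{Mbr}
\end{equation}
with six complex parameters. The matrix of Ref.~\cite{Damanik} has $\eta=0$, $\epsilon=ix$ and real $P,Q,R,S,x$. In the basis $(\nu_e,\nu_+,\nu_-)$, where $\nu_\pm=(\nu_\tau\pm\nu_\mu)/\sqrt2$, Eq.~(\ref{Mbr}) becomes
\begin{equation}
\begin{pmatrix}P&\sqrt2Q&\sqrt2\eta\\ \sqrt2Q&R+S&\epsilon\\ \sqrt2\eta&\epsilon&R-S\end{pmatrix}.\label{Mpm}
\end{equation}
We define the size of the breaking by
\begin{equation}
b=\sqrt{2|\eta|^2+|\epsilon|^2}.
\end{equation}
This is the distance of $M_\nu$ from the $\mu-\tau$ symmetric matrices. Indeed, let $T$ be the exchange matrix. The odd part $M_-=(M_\nu-TM_\nu T)/2$ has singular values $(b,b,0)$. If $M_\nu=M_0+E$ with $TM_0T=M_0$, then $M_-=(E-TET)/2$. Hence $\|E\|\ge\|M_-\|$ in every unitarily invariant norm, with equality for $E=M_-$. The smallest operator norm of $E$ is therefore $b$, and the smallest root-mean-square entry is $\sqrt2\,b/3$.

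We now express $b$ through the masses of the full matrix $M_\nu$. Put
\begin{equation}
f=\frac{r_\tau+r_\mu}{\sqrt2},\qquad w=\frac{r_\tau-r_\mu}{\sqrt2},\qquad p_i=|w_i|^2 .
\end{equation}
Here $p_i$ is the probability of finding $\nu_i$ in $\nu_-$. The last column of Eq.~(\ref{Mpm}) is the image of the vector $(z_iw_i)$ under the unitary matrix with rows $u,f,w$. Equating the two norms gives
\[
b^2+\Big|\sum_i z_iw_i^2\Big|^2=\sum_ip_im_i^2 .
\]
With $\xi_i=\arg(z_iw_i^2)$, this is the identity
\begin{equation}
b^2=v+4\sum_{i<j}m_im_jp_ip_j\sin^2\frac{\xi_i-\xi_j}{2},\label{id}
\end{equation}
where
\begin{equation}
\lambda=\sum_ip_im_i,\qquad v=\sum_ip_i(m_i-\lambda)^2=\sum_{i<j}p_ip_j(m_i-m_j)^2\label{var}
\end{equation}
are the mean and the variance of the mass in the state $\nu_-$. The vector $w$ does not depend on the phases of the $z_i$, so these can always be chosen to make the $\xi_i$ equal. Thus \emph{$b^2\ge v$, and the minimum of $b^2$ over the Majorana phases is exactly $v$.}

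The variance still depends on the unphysical phase $\phi_\tau-\phi_\mu$. To remove it we introduce the Hermitian matrix $K_{\alpha\beta}=\sum_ir_{\alpha i}m_ir^*_{\beta i}$. The same comparison of norms gives $v=|K_{e-}|^2+|K_{+-}|^2$, that is,
\[
v=\tfrac12|K_{e\tau}-K_{e\mu}|^2+\tfrac14(K_{\tau\tau}-K_{\mu\mu})^2+({\rm Im}\,K_{\mu\tau})^2 .
\]
Write $K_{\mu\tau}=qe^{i\psi}$. We take $q>0$, as it is for the observed parameters. The quantities $q$ and
\begin{equation}
\begin{aligned}
v_0&=\tfrac12\left(|K_{e\mu}|^2+|K_{e\tau}|^2\right)+\tfrac14(K_{\tau\tau}-K_{\mu\mu})^2,\\
X+iY&=K_{e\mu}K_{\mu\tau}K_{\tau e}/q
\end{aligned}
\end{equation}
depend only on the masses, the angles and $\delta$, while $\psi$ is free. Jarlskog's identity gives $q|Y|=|J_{\rm CP}|\prod_{i<j}|m_i-m_j|$. For every $t>0$ we have
\begin{align*}
v&=v_0-X\cos\psi-Y\sin\psi+q^2\sin^2\psi\\
&=v_0-t-\frac{X^2}{4t}-\frac{Y^2}{4(t+q^2)}\\
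&\quad+t\Big(\cos\psi-\frac X{2t}\Big)^2+(t+q^2)\Big(\sin\psi-\frac Y{2(t+q^2)}\Big)^2 .
\end{align*}
If $X\ne0$, the sum $X^2/4t^2+Y^2/4(t+q^2)^2$ decreases from infinity to zero and equals one at some $t$. For that $t$, a suitable $\psi$ makes the last line vanish. The minimum of $b^2$ over all phases is therefore
\begin{equation}
b_*^2=v_0-\inf_{t>0}\left[t+\frac{X^2}{4t}+\frac{Y^2}{4(t+q^2)}\right].\label{bstar}
\end{equation}
The case $X=0$ follows by continuity, since the shift $t\to t+|X|/2$ shows that the infimum differs from its value at $X=0$ by at most $|X|$.

We have shown that \emph{given masses, mixing angles and Dirac phase can be produced by a $\mu-\tau$ symmetric matrix plus a perturbation of operator norm at most $b$ if and only if $b\ge b_*$.} At fixed squared-mass differences, every $|m_i-m_j|$ in Eq.~(\ref{var}) decreases when the lightest mass grows. Hence $b_*$ decreases too, which proves a trend seen numerically in Ref.~\cite{LMW}.

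\section{Nonzero $\theta_{13}$, Jarlskog invariant and Dirac phase}
We say that $M_\nu$ lies on the \emph{$\nu_k$ branch} if $p_k\ge1/2$. The $\nu_3$ branch contains the usual symmetric limit with $\theta_{13}=0$. The other two branches contain the limits with $\theta_{12}=0$ or $90^\circ$ \cite{Fuki,LMW}. The bounds below hold for every choice of the phases in Eqs.~(\ref{rows}) and (\ref{Mgen}).

\paragraph{Bound on $\theta_{13}$.}
Put $D_l=(m_l-\lambda)^2-v$, so that $\sum_lp_lD_l=0$. At least one index $k$ has $D_k\le0$. On the $\nu_k$ branch the index $k$ has this property, because the Cauchy--Schwarz inequality applied to $p_k(m_k-\lambda)=-\sum_{l\ne k}p_l(m_l-\lambda)$ gives $p_k(m_k-\lambda)^2\le(1-p_k)v$.

Fix any $k$ with $D_k\le0$, and call the other indices $i,j$. Suppose that $2b<|m_l-m_k|$ for $l=i,j$, and define
\begin{equation}
\sin2\Theta_l=\frac{2b}{|m_l-m_k|},\qquad 0\le\Theta_l<45^\circ.\label{Theta}
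\end{equation}
Since $D_l+D_k\ge\frac12(m_l-m_k)^2-2v>0$, we can write $|D_k|/D_l=\tan^2\omega_l$ with $0\le\omega_l<45^\circ$. Then $D_l\sin^2\omega_l+D_k\cos^2\omega_l=0$, and so
\[
b^2\ge v=(m_l-\lambda)^2\sin^2\omega_l+(m_k-\lambda)^2\cos^2\omega_l\ge\tfrac14(m_l-m_k)^2\sin^22\omega_l .
\]
Hence $\omega_l\le\Theta_l$. Next, the orthogonality of $u$ and $w$ gives
\[
u_k^2p_k=|u_iw_i+u_jw_j|^2\le\Big(\frac{u_i^2}{D_i}+\frac{u_j^2}{D_j}\Big)(p_iD_i+p_jD_j)
=\Big(\frac{u_i^2}{D_i}+\frac{u_j^2}{D_j}\Big)|D_k|\,p_k .
\]
We have $p_k>0$, since $D_i,D_j>0$ and $\sum_lp_lD_l=0$. Dividing by $p_k$, we obtain
\begin{equation}
u_k^2\le u_i^2\tan^2\Theta_i+u_j^2\tan^2\Theta_j .\label{uk}
\end{equation}
On the $\nu_3$ branch this reads
\begin{equation}
\tan^2\theta_{13}\le c_{12}^2\tan^2\Theta_1+s_{12}^2\tan^2\Theta_2,\qquad \sin2\Theta_l=\frac{2b}{|m_3-m_l|}.\label{t13}
\end{equation}
Eq.~(\ref{uk}) is in the spirit of the $\sin2\theta$ theorem of Davis and Kahan \cite{DK} for Hermitian matrices, but it keeps the two gaps and their weights separate.

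\paragraph{Maximum of $J_{\rm CP}$ for general breaking.}
Let $g_l=(m_l-m_k)^{-2}$. By Eq.~(\ref{uk}) there are angles $0\le\vartheta_l\le\Theta_l$ with $u_k^2=u_i^2\tan^2\vartheta_i+u_j^2\tan^2\vartheta_j$. Put $y=u_i^2/\cos^2\vartheta_i$. The normalization of $u$ gives $u_j^2/\cos^2\vartheta_j=1-y$. Using $\sin^2\vartheta_l\cos^2\vartheta_l\le g_lb^2$, we find
\begin{align*}
u_1^2u_2^2u_3^2&=y(1-y)\cos^2\vartheta_i\cos^2\vartheta_j\left[y\sin^2\vartheta_i+(1-y)\sin^2\vartheta_j\right]\\
&\le b^2\,y(1-y)\left[g_iy+g_j(1-y)\right].
\end{align*}
On $0\le y\le1$ the last cubic is largest at $y_*=g_j/(2g_j-g_i+\rho)$, where $\rho=\sqrt{g_i^2-g_ig_j+g_j^2}$. Its value there is $(g_i+g_j+\rho)^2/[9(g_i+g_j+2\rho)]$. Eq.~(\ref{J}) now gives
\begin{equation}
|J_{\rm CP}|\le C_k\,b,\qquad C_k=\frac{g_i+g_j+\rho}{6\sqrt{g_i+g_j+2\rho}} .\label{JC}
\end{equation}
The restriction on $b$ can be dropped. Evaluating the cubic at $y=2/3$ and $y=1/3$ shows that $C_k\ge1/(3\sqrt3\,|m_l-m_k|)$ for $l=i,j$. So if $2b\ge|m_l-m_k|$, then $C_kb\ge1/(6\sqrt3)$ and Eq.~(\ref{JC}) is automatic. As the maximum of the cubic, $4C_k^2$ increases with $g_i$ and $g_j$. The largest of the three constants therefore belongs to the middle mass.

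To see that $C_k$ is optimal, take any real orthonormal triple $u,f_0,w_0$ with $u_l\ge0$, and set
\begin{equation}
r_\mu=\frac{f_0+iw_0}{\sqrt2},\qquad r_\tau=\frac{f_0-iw_0}{\sqrt2},\qquad z_l=m_l .\label{ext}
\end{equation}
Then $w=-iw_0$, Eq.~(\ref{id}) gives $b^2=v$, and
\[
|J_{\rm CP}|=u_1u_2\,|{\rm Im}(r_{\mu2}r_{\mu1}^*)|=\tfrac12u_1u_2u_3 .
\]
With $G=g_iy_*+g_j(1-y_*)$ and the components in the order $(k,i,j)$, choose
\[
u\propto\big(\zeta G,\ \sqrt{y_*},\ \sqrt{1-y_*}\big),\qquad
w_0\propto\big(1,\ -\zeta g_i\sqrt{y_*},\ -\zeta g_j\sqrt{1-y_*}\big).
\]
These vectors are orthogonal. As $\zeta\to0^+$ we have $p_k\to1$, $b/\zeta\to\sqrt G$ and $|J_{\rm CP}|/\zeta\to\frac12G\sqrt{y_*(1-y_*)}$, so that $|J_{\rm CP}|/b\to C_k$.

Thus \emph{Eq.~(\ref{JC}) holds on the whole $\nu_k$ branch. With $k$ the middle mass, it holds for every Majorana mass matrix. In neither case can the constant be lowered.}

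A second choice in Eq.~(\ref{ext}) shows how close the bound is at finite $b$. Take $w_0=a$ and $s_{13}^2=1/3$, and let $\theta_{12}$ vary. Then $b=s_{12}c_{12}(m_2-m_1)$ and
\begin{equation}
|J_{\rm CP}|=\frac{b}{3\sqrt3\,(m_2-m_1)},\qquad 0\le b\le\tfrac12(m_2-m_1).\label{fam}
\end{equation}
This family reaches the absolute maximum $1/(6\sqrt3)$ at its end point.

\paragraph{Maximum of $J_{\rm CP}$ for diagonal breaking.}
We now set $\eta=0$, as in Ref.~\cite{Damanik}, but allow $P,Q,R,S$ and $\epsilon$ to be complex. We may assume $u_1u_2u_3\neq0$, since otherwise $J_{\rm CP}=0$. The matrix (\ref{Mpm}) is now tridiagonal, so $f$ and $w$ are determined by $u$ and the $z_i$, as in the Lanczos method. Its first column gives $P=\sum_iu_i^2z_i$ and $u_i(z_i-P)=\sqrt2\,Qf_i^*$. Hence
\[
\beta^2\equiv2|Q|^2=\sum_iu_i^2|z_i-P|^2=\sum_{i<j}u_i^2u_j^2|z_i-z_j|^2>0 .
\]
We also have $\sum_iu_iw_i=\sum_iu_iz_iw_i=0$. Up to an overall phase in each vector,
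\begin{equation}
f_i=\frac{u_i(z_i-P)^*}{\beta},\qquad w_i=\frac{u_ju_k(z_j-z_k)}{\beta},\label{fw}
\end{equation}
with $(i,j,k)$ cyclic. Inserting these in $\epsilon=\sum_if_iw_iz_i$ and using $\sum_{\rm cyc}z_i(z_j-z_k)=0$, we obtain the exact relation
\begin{equation}
|\epsilon|\,\beta^2=u_1u_2u_3\,|W|,\qquad W=\sum_{\rm cyc}m_i^2(z_j-z_k).\label{eW}
\end{equation}

To include $\theta_{23}$ and $\delta$, assign to each unit vector $r=r_aa+r_nn$ its unit Bloch vector
\[
\vec B(r)=\big(2\,{\rm Re}\,r_a^*r_n,\ 2\,{\rm Im}\,r_a^*r_n,\ |r_a|^2-|r_n|^2\big).
\]
It satisfies $|r^\dagger r'|^2=[1+\vec B(r)\cdot\vec B(r')]/2$ and $1-B_2(r)^2=|\sum_ir_i^2|^2$. From Eq.~(\ref{rows}),
\begin{equation}
\vec B(r_\mu)=(\sin2\theta_{23}\cos\delta,\ \sin2\theta_{23}\sin\delta,\ \cos2\theta_{23}).\label{Bmu}
\end{equation}
Since $|r_\mu^\dagger f|^2=1/2$, the vectors $\vec B(r_\mu)$ and $\vec B(f)$ are orthogonal, and so $B_2(r_\mu)^2+B_2(f)^2\le1$. With $d=\max|z_i-z_j|$, it follows that
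\[
|\sin2\theta_{23}\sin\delta|\le\frac1{\beta^2}\Big|\sum_iu_i^2(z_i-P)^2\Big|\le\frac{d^2}{4\beta^2}.
\]
For the last step, rotate all the $z_i$ by a common phase that makes the sum real and nonnegative. The sum is then at most the variance of the numbers ${\rm Re}\,z_i$ with weights $u_i^2$, and these numbers lie in an interval of length $d$. Together with Eqs.~(\ref{J}) and (\ref{eW}) we have $|W|\,|J_{\rm CP}|\le|\epsilon|\,d^2/8$.

It remains to bound $|W|$ from below. Let $d=|z_i-z_j|$, let $k$ be the third index, and write $\Delta m^2_{ij}=m_i^2-m_j^2$. Put $\sigma=\Delta m^2_{jk}/\Delta m^2_{ji}$ and $z=\sigma z_i+(1-\sigma)z_j$. Direct substitution gives
\[
|W|=|\Delta m^2_{ji}|\,|z_k-z|,\qquad m_k^2-|z|^2=\sigma(1-\sigma)\,d^2 .
\]
We use $|z_k-z|\ge|m_k^2-|z|^2|/(m_k+|z|)$ and $|z|\le|\sigma|m_i+|1-\sigma|m_j$, and find
\[
|W|\ge\frac{|\Delta m^2_{ik}\,\Delta m^2_{jk}|\;d^2}{m_i|\Delta m^2_{jk}|+m_j|\Delta m^2_{ik}|+m_k|\Delta m^2_{ij}|}.
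\]
Order the masses as $m_L<m_M<m_H$. The denominator equals $(m_L+m_M)(m_M+m_H)(m_H-m_L)$, and the product $|\Delta m^2_{ik}\Delta m^2_{jk}|$ is at least $(m_M^2-m_L^2)(m_H^2-m_M^2)$. Therefore \emph{every matrix with $\eta=0$ satisfies}
\begin{equation}
|J_{\rm CP}|\le\frac{|\epsilon|}{8}\left(\frac1{m_M-m_L}+\frac1{m_H-m_M}\right).\label{Jdiag}
\end{equation}

This constant is also optimal. In Eq.~(\ref{ext}), take for $f_0$ and $w_0$ the real vectors (\ref{fw}) with $z_i=m_i$. Then $\eta=0$, the entries $P,Q,R,S$ are real and $\epsilon$ is imaginary, so the matrix has exactly the form used in Ref.~\cite{Damanik}. Here $|W|=\prod_{i<j}|m_i-m_j|$ and $|J_{\rm CP}|/|\epsilon|=\beta^2/2|W|$. When $u_L^2$ and $u_H^2$ tend to $1/2$, we have $\beta^2\to(m_H-m_L)^2/4$, and the ratio tends to the constant in Eq.~(\ref{Jdiag}).

The matrix of Ref.~\cite{Damanik} obeys $TM_\nu T=M_\nu^*$. This is the $\mu-\tau$ reflection symmetry, which is known to imply $\theta_{23}=45^\circ$ and $\delta=\pm90^\circ$ when the mixing angles are nonzero \cite{HS,GL}. The value $\delta\approx11.2^\circ$ therefore cannot come from that matrix. It was obtained by varying $x$ while keeping the masses and angles of the unbroken matrix, although these change with $x$.

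\paragraph{Dirac phase from the least breaking.}
We return to general $\eta$ and $\epsilon$. We fix the masses and the angles $0<\theta_{12}<90^\circ$ and $0<\theta_{13}<45^\circ$, and minimize $b$ on the $\nu_3$ branch over $\theta_{23}$ and all phases. Define
\begin{equation}
\begin{aligned}
h&=s_{12}c_{12}(m_2-m_1),& L&=m_3-c_{12}^2m_1-s_{12}^2m_2,\\
N&=c_{13}^2L-(m_2-m_1)\cos2\theta_{12},& \Delta&=\min_{l=1,2}|m_3-m_l| .
\end{aligned}
\end{equation}
We assume that
\begin{equation}
h<\Delta/2,\qquad s_{13}\sqrt{c_{13}^2L^2+h^2}<\Delta/2 .\label{hyp}
\end{equation}
The data satisfy both conditions in either hierarchy and for any lightest mass, because $m_2-m_1<0.21\Delta$, $|L|<1.21\Delta$ and $s_{13}\approx0.15$.

By Eq.~(\ref{id}) we must minimize $v$ over the unit vectors $w$ orthogonal to $u$. Up to a phase, $w=n\cos\gamma+a\,e^{i\chi}\sin\gamma$, and $p_3=c_{13}^2\cos^2\gamma$. At fixed $\gamma$ the $p_i$ are linear in $\cos\chi$, and $\lambda$ has slope $-s_{13}h\sin2\gamma$. So $v=\sum_ip_im_i^2-\lambda^2$ is strictly concave in $\cos\chi$ unless $\sin2\gamma=0$. In either case a minimizing $w$ is real up to a phase. We may therefore put $\chi=0$ and let $\gamma$ take both signs.

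For real $w$, the variance is the sum of the squared components of the vector $(m_iw_i)$ along $u$ and along $a\cos\gamma-n\sin\gamma$. This gives
\begin{equation}
v(\gamma)=c_{13}^2\,(s_{13}L\cos\gamma+h\sin\gamma)^2+\big(\tfrac12N\sin2\gamma+s_{13}h\cos2\gamma\big)^2 .\label{vg}
\end{equation}
At the two points of a period where $p_3=1/2$, Eq.~(\ref{var}) gives $v\ge\Delta^2/4$. By Eq.~(\ref{hyp}), both $v(0)$ and $v(90^\circ)=h^2$ are smaller than $\Delta^2/4$. Each of the arcs $p_3>1/2$ and $p_3<1/2$ therefore contains a local minimum. A nonconstant trigonometric polynomial of degree two in $2\gamma$ has at most two local minima in a period, so each arc contains exactly one.

Let $\gamma_3$ be the minimum with $p_3>1/2$, for which $|\gamma_3|<45^\circ$. Put $b_3^2=v(\gamma_3)$ and $\kappa=-\tan2\gamma_3$. The condition $dv/d\gamma=0$ becomes
\begin{equation}
\kappa=\frac{2s_{13}h\left[c_{13}^2L\sqrt{1+\kappa^2}+N(1-\kappa^2)\right]}{N^2-4s_{13}^2h^2+c_{13}^2(h^2-s_{13}^2L^2)\sqrt{1+\kappa^2}} .\label{kappa}
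\end{equation}
The required root is the one on this arc at which $dv/d\gamma$ changes from negative to positive. For the observed parameters it is close to $2s_{13}h(c_{13}^2L+N)/N^2$.

A given $w$ equals $(r_\tau-r_\mu)/\sqrt2$ for some $\phi_\mu,\phi_\tau$ if and only if $|r_\mu^\dagger w|^2=1/2$. This means that $\vec B(w)=(\sin2\gamma_3,0,-\cos2\gamma_3)$ is orthogonal to the vector (\ref{Bmu}), or
\begin{equation}
\cot2\theta_{23}=-\kappa\cos\delta .\label{sum}
\end{equation}

The Majorana phases are fixed as well. Stationarity of $v$ under the constraints $w\cdot w=1$ and $u\cdot w=0$ gives $D_iw_i=\Lambda u_i$, with a Lagrange multiplier $\Lambda$. Suppose that one component of $w$ vanished. Then $\Lambda=0$, and the other two components are nonzero because $u\cdot w=0$. Their masses would be $\lambda\pm\sqrt v$ and their weights both $1/2$, which contradicts $p_3>1/2$. So all the $w_i$ are nonzero, and Eq.~(\ref{id}) gives $b^2=v$ only if the nonzero $z_i$ have a common phase. This is equivalent to
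\begin{equation}
|M_{ee}|=\sum_im_i|V_{ei}|^2 .\label{mee}
\end{equation}

We conclude that \emph{$b\ge b_3$ on the $\nu_3$ branch, and that $b=b_3$ can be reached if and only if Eqs.~(\ref{sum}) and (\ref{mee}) hold.} The effective mass of neutrinoless double beta decay then takes its largest allowed value. Relations of the shape (\ref{sum}) are familiar from models that fix a column of the mixing matrix \cite{AR}. There the coefficient depends only on the angles. Here no column is fixed, and the coefficient depends on the masses.

\paragraph{Experimental input.}
For normal hierarchy, the NuFit 7.0 analysis (variant ATM-IC23) gives \cite{NuFit}
\begin{equation}
\begin{gathered}
\Delta m^2_{21}=7.451\times10^{-5}\ {\rm eV}^2,\qquad \Delta m^2_{31}=2.514\times10^{-3}\ {\rm eV}^2,\\
s_{12}^2=0.3039,\qquad s_{13}^2=0.02240,\\
s_{23}^2=0.480^{+0.076}_{-0.015},\qquad \delta=\big(207^{+24}_{-38}\big)^\circ .
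\end{gathered}
\end{equation}
We use the central values and put $m_1=0$, so that $m_2=8.63$ meV and $m_3=50.14$ meV. Eqs.~(\ref{JC}) and (\ref{Jdiag}) become
\begin{equation}
|J_{\rm CP}|\le\begin{cases}
b/(44.3\ {\rm meV})&\text{for any breaking},\\
b/(180\ {\rm meV})&\text{on the $\nu_3$ branch},\\
|\epsilon|/(57.1\ {\rm meV})&\text{for diagonal breaking}.
\end{cases}
\end{equation}
The family (\ref{fam}) gives $|J_{\rm CP}|=b/(44.9\ {\rm meV})$. The largest $|J_{\rm CP}|$ that a breaking of size at most $b$ can produce is thus known to about $1\%$ for every $b$.

For diagonal breaking with $m_1=0$ we have $|W|=m_2m_3|z_2-z_3|$. The value of $|\epsilon|$ given by Eq.~(\ref{eW}) increases with $|z_2-z_3|$ over the allowed interval from $m_3-m_2$ to $m_3+m_2$. The measured $\theta_{12}$ and $\theta_{13}$ then require $18.6\ {\rm meV}\le|\epsilon|\le22.5$ meV, which excludes the value $16.7$ meV of Ref.~\cite{Damanik}.

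General breaking can be much smaller. We have $h=3.970$ meV, $L=47.52$ meV and $N=43.07$ meV. For $b\le3.96$ meV, Eq.~(\ref{uk}) fails for all three values of $k$, while $w=a$ gives $b=h$. The least breaking over all branches therefore lies between $3.96$ and $3.98$ meV. On the $\nu_3$ branch, Eqs.~(\ref{vg}), (\ref{kappa}) and (\ref{mee}) give
\begin{equation}
b_3=6.95\ {\rm meV},\qquad \kappa=0.0584,\qquad |M_{ee}|=3.7\ {\rm meV}.
\end{equation}
The simple bound (\ref{t13}) already requires $b>6.94$ meV, so it is almost saturated.

The sum rule (\ref{sum}) restricts the atmospheric angle to $0.471\lesssim s_{23}^2\lesssim0.529$, and for $s_{23}^2=0.480$ it gives
\begin{equation}
\delta\approx133^\circ\ \text{or}\ 227^\circ,\qquad |J_{\rm CP}|\approx0.024 .
\end{equation}
The second solution lies within the present $1\sigma$ range of $\delta$, although the error on $\theta_{23}$ is still too large for a real test. For inverted hierarchy with $m_3=0$, the corresponding fit gives $b_3=7.4$ meV, $\kappa=-0.004$ and $|M_{ee}|=49$ meV, and $\theta_{23}$ must lie within $0.13^\circ$ of $45^\circ$.

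As a check, the input of Ref.~\cite{LMW} has $\theta_{23}=38.4^\circ$, which for $\delta=180^\circ$ corresponds to $\gamma=-6.6^\circ$. With their masses and angles, Eq.~(\ref{vg}) gives $\sqrt2\,b/3=3.7$ meV. The smallest value in their Table 2 is $3.74$ meV.

The sum rule follows from requiring the breaking to be least, and smallness alone does not imply it. For example, $w=n$ allows $\theta_{23}=45^\circ$ with any $\delta$ at $b=7.06$ meV, less than $2\%$ above $b_3$. Note also that $b$ measures the breaking of the matrix as a whole. The relative change of a small entry, which is the measure used in \cite{GJP,RP}, can be large when $b/m_3$ is small.

\section{Conclusions}
We have studied the most general breaking of $\mu-\tau$ symmetry in the Majorana neutrino mass matrix without using perturbation theory. The squared breaking, minimized over the Majorana phases, is the mass variance of the $\mu-\tau$ odd state. This gives the exact condition $b\ge b_*$ for a set of oscillation parameters to be reachable. The Jarlskog invariant is bounded by a constant times the breaking, and we have found the best constant both for general and for diagonal breaking. If the symmetric limit has $\theta_{13}=0$, the least breaking that produces the observed angles makes $|M_{ee}|$ maximal and ties $\delta$ to $\theta_{23}$. For normal hierarchy with $m_1=0$ this breaking is $6.95$ meV, and the relation is $\cot2\theta_{23}=-0.058\cos\delta$.

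\begin{thebibliography}{99}
\bibitem{Lam} T. Fukuyama and H. Nishiura, arXiv:hep-ph/9702253; C. S. Lam, Phys. Lett. B {\bf 507}, 214 (2001).
\bibitem{XZ} Z.-z. Xing and Z.-h. Zhao, Rept. Prog. Phys. {\bf 79}, 076201 (2016), arXiv:1512.04207.
\bibitem{Jarlskog} C. Jarlskog, Phys. Rev. Lett. {\bf 55}, 1039 (1985).
\bibitem{Daya} F. P. An et al. (Daya Bay), Phys. Rev. Lett. {\bf 108}, 171803 (2012).
\bibitem{RENO} J. K. Ahn et al. (RENO), Phys. Rev. Lett. {\bf 108}, 191802 (2012).
\bibitem{Damanik} A. Damanik, arXiv:1402.0399.
\bibitem{Mohapatra} R. N. Mohapatra, arXiv:hep-ph/0408187.
\bibitem{Grimus} W. Grimus, A. S. Joshipura, S. Kaneko, L. Lavoura, H. Sawanaka and M. Tanimoto, arXiv:hep-ph/0408123.
\bibitem{MR} R. N. Mohapatra and W. Rodejohann, arXiv:hep-ph/0507312.
\bibitem{FM} T. Fukuyama and Y. Mimura, arXiv:2001.11185.
\bibitem{Fuki} K. Fuki and M. Yasue, arXiv:hep-ph/0608042.
\bibitem{GJP} S. Gupta, A. S. Joshipura and K. M. Patel, arXiv:1301.7130.
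\bibitem{RP} D. C. Rivera-Agudelo and A. P\'erez-Lorenzana, arXiv:1603.02336.
\bibitem{Chamoun} N. Chamoun, C. Hamzaoui and M. Toharia, arXiv:2601.02745.
\bibitem{LMW} J. Liao, D. Marfatia and K. Whisnant, arXiv:1205.6860.
\bibitem{DK} C. Davis and W. M. Kahan, SIAM J. Numer. Anal. {\bf 7}, 1 (1970).
\bibitem{HS} P. F. Harrison and W. G. Scott, Phys. Lett. B {\bf 547}, 219 (2002).
\bibitem{GL} W. Grimus and L. Lavoura, Phys. Lett. B {\bf 579}, 113 (2004).
\bibitem{AR} C. H. Albright and W. Rodejohann, Eur. Phys. J. C {\bf 62}, 599 (2009).
\bibitem{NuFit} I. Esteban, M. C. Gonzalez-Garcia, M. Maltoni, I. Martinez-Soler, J. P. Pinheiro and T. Schwetz, arXiv:2612.27390.
\end{thebibliography}
\end{document}
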